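\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assump}[theorem]{Assumption}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\RE}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\dmu}{\Delta\mu_h}
\newcommand{\bmax}{\beta_{\max}}
\newcommand{\bcl}{\beta_{\rm cl}}
\newcommand{\eps}{\epsilon}

\title{The phase diagram for detecting relevant change points\\ in high dimensional time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

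\begin{document}
\maketitle

\begin{abstract}
We consider the null hypothesis that none of the $d$ components of a time series changes its mean by more than a given threshold, and we determine which alternatives can be detected. Suppose that $d^{1-\beta}$ components exceed their thresholds by $x\sqrt{2\log d}$ standard errors, while the others are arbitrary. In the minimax sense, consistent testing is possible if $\beta<\beta^*(x)$ and impossible if $\beta>\beta^*(x)$, where $\beta^*$ is given by an obstacle problem for subharmonic functions in the complex plane. For $\beta\ge 2/3$ this curve coincides with the boundary of Ingster, Donoho and Jin for a point null hypothesis, but near the origin it is of order $\sqrt x$. For $\beta<3/4$ it is attained neither by the maximum of the component statistics nor by any other monotone test, and the loss of efficiency of these tests is unbounded as $\beta\to0$.

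We construct one test which attains the whole curve. It is built from unbiased estimators of extremal polynomials. The change points may be unknown and different in each component, the errors may be serially and cross-sectionally dependent with only four moments, and the dimension is restricted only by $\log d=o(\sqrt n)$. The same boundary holds for testing many moment inequalities.
\end{abstract}

\section{Introduction}\label{sec1}

A structural break in a large panel of time series is often too weak to be seen in any single component, and one has to combine evidence from many of them. For the classical null hypothesis of constant means it is well understood how this should be done. Maxima of CUSUM statistics [see \cite{jirak}] are suited to changes in very few components. Optimal procedures for all degrees of sparsity are given in \cite{eh} and \cite{lgs}, and adaptive tests under serial dependence in \cite{wzlf}. Behind this work stands the detection boundary of \cite{ingster} and \cite{dj}, which says exactly how many normal means must differ from zero, and by how much, before a test can notice them.

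In applications some small changes are nearly always present. Following \cite{dw}, \cite{dg} therefore proposed to test
\begin{equation}\label{null}
H_{0,\Delta}:\ |\mu_h^{(1)}-\mu_h^{(2)}|\le\Delta_h\quad\text{for all } h=1,\dots,d,
\end{equation}
where $\mu_h^{(1)}$ and $\mu_h^{(2)}$ are the means of component $h$ before and after its own change point, and $\Delta_h>0$ is the largest change regarded as non-relevant. Their test rejects for large values of a maximum of $d$ statistics. They proved that it is consistent and keeps its level. The calibration of maxima is by now very accurate [see \cite{cckk}], and relevant changes in a Euclidean norm have been studied by \cite{qd}. However, these results do not say which violations of \eqref{null} can be detected, or whether a maximum is the right statistic.

The classical theory does not answer these questions. Under \eqref{null} every component carries an unknown nuisance parameter, and components slightly below their thresholds can mask components slightly above them. In this paper we find the exact detection boundary for \eqref{null} over the whole range of polynomial sparsity. There are three main findings.

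First, the boundary is a new curve $\beta^*$, described by an obstacle problem (Corollary \ref{cor:main}). If at most $d^{1/3}$ components are relevant, the nuisance parameters cost nothing to first order. If many components are relevant, they change the problem completely. Second, if $d^{1-\beta}$ components are relevant and $\beta<3/4$, every test which is monotone in the component statistics is suboptimal (Theorem \ref{thm:mono}). This applies to the maximum, to higher criticism and to the likelihood ratio test. Third, the Gaussian boundary is attained adaptively under assumptions on the errors which are weaker than those of \cite{dg} (Theorem \ref{thm:upper}). No Gaussian approximation is used, because the first two moments of our statistic depend only on the first two moments of the data.

The closest earlier result is due to \cite{cdrv}. In the Gaussian sequence model they showed that the smallest of $d$ means, if it is shared by $s\le d/2$ coordinates, can be estimated at the minimax rate $\log^2(d/s)/\log^{3/2}d$. This corresponds to the order $\sqrt x$ of our curve, but determines it only up to constant factors, and for polynomial sparsity the phase diagram consists precisely of these constants. Separation rates for related composite hypotheses are given in \cite{jn}, \cite{bcg} and \cite{kmwb}. To the best of our knowledge, the exact boundary was not known even for independent Gaussian observations. We use several established ideas: polynomial approximation and moment matching [\cite{lns}, \cite{cl}], the convex duality between tests and least favourable priors [see \cite{pw}], weighted extremal functions [\cite{st}], and the approximation of subharmonic functions by Bergman kernels [\cite{demailly}].

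Section \ref{sec2} explains where the obstacle problem comes from and describes its solution. Section \ref{sec3} contains the assumptions, the lower bounds and the ingredients of the test. The test is defined in Section \ref{sec4}, where the main results are stated, and Section \ref{sec5} compares the boundaries numerically. All proofs are given in the appendix.

\section{Many small relevant changes -- basic principles}\label{sec2}

We observe
\[
Z_{j,h}=\mu_{j,h}+X_{j,h},\qquad j=1,\dots,n,\quad h=1,\dots,d,
\]
where the errors are centered and stationary in $j$, with long-run variances $\sigma_h^2$. The mean $\mu_{j,h}$ equals $\mu_h^{(1)}$ for $j\le k_h=\lfloor nt_h\rfloor$ and $\mu_h^{(2)}$ for $j>k_h$. Put $\dmu=\mu_h^{(1)}-\mu_h^{(2)}$ and $\lambda=\log d$, and define the standardized excess of component $h$ by
\begin{equation}\label{xh}
x_h=\sqrt{\frac{k_h(n-k_h)}{n}}\ \frac{|\dmu|-\Delta_h}{\sigma_h\sqrt{2\lambda}}.
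\end{equation}
The null hypothesis \eqref{null} says that all $x_h$ lie in $K=(-\infty,0]$. For $x>0$ and $0<\beta<1$ we consider the alternative
\begin{equation}\label{alt}
H_A(\beta,x):\ \#\{h:\ x_h\ge x\}\ge d^{1-\beta}.
\end{equation}
Nothing is assumed about the remaining components. Two known curves serve for comparison:
\[
\bmax(x)=1-(1-x)_+^2,\qquad
\bcl(x)=\begin{cases}\frac12+x^2,&0\le x\le\frac12,\\ \bmax(x),&x\ge\frac12.\end{cases}
\]
For independent Gaussian statistics, the maximum detects \eqref{alt} if $\beta<\bmax(x)$. In the classical problem, where all $\Delta_h$ vanish, the detection boundary is $\beta=\bcl(x)$ [see \cite{ingster} and \cite{dj}].

The following heuristic motivates our definition; the proofs do not rely on it. Let $Y_h\sim\mathcal N(x_h,1/(2\lambda))$ be independent, and consider a statistic $\sum_hf(Y_h)$ with a critical value of order one. The function $g(y)=\E_yf(Y)$ is entire. If non-relevant components are neither to cause a rejection nor to mask a signal, we need $|g|\lesssim1/d$ on $K$. We also need that
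\[
\Var_yf(Y)=\sum_{j\ge1}\frac{g^{(j)}(y)^2}{j!\,(2\lambda)^j}\approx\max_{z\in\C}|g(z)|^2e^{-2\lambda|z-y|^2}
\]
is at most $1/d$ for $y\in K$. For the subharmonic function $B=1+\lambda^{-1}\log|g|$ these two requirements become
\begin{equation}\label{adm}
B\le0\ \text{ on }K,\qquad B(z)\le\tfrac12+\dist(z,K)^2\ \text{ for all }z\in\C.
\end{equation}
The relevant components contribute $d^{1-\beta}g(x)=d^{B(x)-\beta}$ to the mean of the statistic, so $B(x)$ should be as large as possible. For example, $g(z)=d^{-1}\cosh(c\lambda\sqrt z)$ oscillates on $K$ and gives $B(x)\approx c\sqrt x$.

We call a subharmonic function on $\C$ \emph{admissible} if it satisfies \eqref{adm}, and we define
\begin{equation}\label{def}
\mathcal B(z)=\sup\{B(z):B\text{ admissible}\},\qquad
\beta^*(x)=\begin{cases}\mathcal B(x),&0<x\le\frac12,\\ \bmax(x),&x\ge\frac12.\end{cases}
\end{equation}
The second case accounts for the variance under the alternative, as in the classical problem. For $y\le0$ we put $\beta^*(y)=\bmax(y)=0$.

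\begin{proposition}\label{prop:shape}
Both cases in \eqref{def} give $\beta^*(1/2)=3/4$, and $\bmax\le\beta^*\le\bcl$ on $(0,\infty)$. Moreover:
\begin{itemize}
\item[(i)] On $(0,\infty)$ the function $\beta^*$ is nondecreasing and $\beta^*(x)/x^2$ is nonincreasing. In particular $\beta^*$ is continuous.
\item[(ii)] $\beta^*(x)=\bcl(x)$ for $x\ge6^{-1/2}$, that is, whenever $\bcl(x)\ge2/3$.
\item[(iii)] For $0<x\le6^{-1/2}$,
\[
\tfrac23\,6^{1/4}\sqrt x\ \le\ \beta^*(x)\ \le\ \tfrac8{3\pi}\arctan\big(6^{1/4}\sqrt x\big),
\]
and hence $1.04\sqrt x\le\beta^*(x)\le1.33\sqrt x$.
\item[(iv)] $\beta^*(x)>\bmax(x)$ for $0<x<1/2$.
\end{itemize}
\end{proposition}

As $x\to0$ the three curves behave differently: $\bcl(x)\to1/2$, $\beta^*(x)\asymp\sqrt x$ and $\bmax(x)\sim2x$.

\section{Asymptotic properties}\label{sec3}

All limits are taken as $n\to\infty$, and $d=d_n$. We write $\|\cdot\|_q$ for the $L^q$-norm and $z=u+iv$ for a complex number. Constants $C,c>0$ and remainder terms may depend on the constants and sequences in the assumptions and on fixed tuning parameters, but not otherwise on the distribution of the data.

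\subsection{Assumptions}

As in \cite{wu}, let $X_{j,h}=G_h(\varepsilon_j,\varepsilon_{j-1},\dots)$ with i.i.d.\ innovations in some measurable space. Let $X'_{j,h}$ be obtained by replacing $\varepsilon_0$ by an independent copy. The long-run correlations are $\rho_{h,i}=(\sigma_h\sigma_i)^{-1}\sum_{j\in\mathbb Z}\Cov(X_{0,h},X_{j,i})$.

\begin{assump}[temporal assumptions]\label{a1}
There are constants $\Theta$, $\delta\in(0,1)$ and $\sigma_->0$ such that for all $h$
\begin{itemize}
\item[(T1)] $\|X_{j,h}-X'_{j,h}\|_4\le\Theta\delta^j$ for $j\ge0$,
\item[(T2)] $\sigma_h\ge\sigma_-$.
\end{itemize}
\end{assump}

\begin{assump}[spatial assumptions]\label{a2}
\leavevmode
\begin{itemize}
\item[(S1)] $d\to\infty$ and $\log d=o(\sqrt n)$.
\item[(S2)] For some sequence $\eta_n\to0$ we have $\max_h\#\{i:|\rho_{h,i}|>\eta_n/\log d\}\le d^{\eta_n}$.
\end{itemize}
\end{assump}

\begin{assump}[change points and thresholds]\label{a3}
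There are constants $\bt\in(0,1/2)$ and $\Delta_->0$ such that $\bt\le t_h\le1-\bt$ and $\Delta_h\ge\Delta_-$ for all $h$.
\end{assump}

Condition (T1) implies that the $\sigma_h$ are bounded. Condition (S2) holds if
\[
\sup_{|h-i|\ge k}|\rho_{h,i}|\log k\to0\qquad(k\to\infty),
\]
which is the condition of \cite{berman}. In particular it follows from the spatial assumptions of \cite{dg}. These authors also require $p>4$ moments in (T1), an exponential moment, and $d\asymp n^D$ with $D<p/4-1$. None of this is needed here.

\subsection{Lower bounds -- known variances and locations}

In the \emph{Gaussian benchmark} the errors $X_{j,h}$ are independent and standard normal, the locations $t_h$ are known, and (S1) and Assumption \ref{a3} hold. A test is a measurable function $\phi$ of the data with values in $[0,1]$. Its risk is
\[
\mathcal R_n(\phi;\beta,x)=\sup_{H_{0,\Delta}}\E\phi+\sup_{H_A(\beta,x)}\E(1-\phi).
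\]

\begin{theorem}\label{thm:lower}
Let $x>0$ and $\beta^*(x)<\beta<1$. In the Gaussian benchmark every sequence of tests satisfies $\liminf_n\mathcal R_n(\phi_n;\beta,x)\ge1$.
\end{theorem}

Let $\hat x_h$ be obtained from \eqref{xh} by replacing $\dmu$ by the difference of the two sample means. We call a test \emph{monotone} if it is a nondecreasing function of $(\hat x_1,\dots,\hat x_d)$. Examples are the maximum, one-sided higher criticism, and the likelihood ratio statistic $\sum_h(\hat x_h)_+^2$, each with a nonrandom critical value.

\begin{theorem}\label{thm:mono}
Let $x>0$ and $0<\beta<1$. In the Gaussian benchmark the risk of the test $I\{\max_h\hat x_h>1\}$ tends to $0$ if $\beta<\bmax(x)$. If $\beta>\bmax(x)$, every sequence of monotone tests satisfies $\liminf_n\mathcal R_n(\phi_n;\beta,x)\ge1$.
\end{theorem}

So, in contrast to the classical problem, higher criticism gains nothing over the maximum.

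\subsection{Extremal polynomials and their unbiased estimators}

The next result shows that a single polynomial solves the extremal problem approximately for all $x$ at once. This is the reason why the test will be adaptive. Inequality \eqref{P3} controls the variance under both hypotheses.

\begin{lemma}\label{lem:poly}
For every $\eps\in(0,1)$ and $A\ge1$ there are an integer $\nu\ge1$ and a real polynomial $P$, positive on $[-A,A]$, such that
\begin{align}
\nu^{-1}\log P(y)&\ge\beta^*(y)-\eps&&(|y|\le A),\label{P1}\\
\nu^{-1}\log P(y)&\le\eps&&(-A\le y\le0),\label{P2}\\
\nu^{-1}\log|P(z)|&\le\tfrac12+\tfrac12\bmax(y)+|z-y|^2+\eps&&(|y|\le A,\ z\in\C).\label{P3}
\end{align}
\end{lemma}

The polynomial is a sum of squares of orthonormal polynomials, and it does not depend on $n$ or $d$. We define
\begin{equation}\label{g}
g=d^{-1}P^{\lfloor\lambda/\nu\rfloor},\qquad N=\deg g\le C\lambda.
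\end{equation}
From \eqref{P1} and \eqref{P2} we obtain
\begin{equation}\label{gb}
g(y)\ge e^{-\nu}d^{\beta^*(y)-1-\eps}\quad(|y|\le A),\qquad g(y)\le d^{\eps-1}\quad(-A\le y\le0).
\end{equation}
For $m\ge N$ let $\mathsf e_j$ be the $j$th elementary symmetric polynomial in $m$ variables, and put
\begin{equation}\label{ghat}
\hat g(Y_1,\dots,Y_m)=\sum_{j=0}^N\frac{g^{(j)}(0)}{j!}\binom mj^{-1}\mathsf e_j(Y_1,\dots,Y_m).
\end{equation}
This is the $U$-statistic for $g(\E Y_1)$. It is unbiased for every distribution of i.i.d.\ integrable observations.

\begin{lemma}\label{lem:U}
Let $\mathcal H\subset\{1,\dots,d\}$, and let $(Y_{l,h})_{h\in\mathcal H}$, $l=1,\dots,m$, be i.i.d.\ vectors with means $y_h\in[-A,A]$. Suppose that $m/\lambda\to\infty$, that $\Var Y_{1,h}=(1+o(1))m/(2\lambda)$ uniformly in $h$, and that the correlations of the $Y_{1,h}$ satisfy (S2). Then $T=\sum_{h\in\mathcal H}\hat g(Y_{1,h},\dots,Y_{m,h})$ satisfies
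\[
\E T=\Lambda:=\sum_{h\in\mathcal H}g(y_h),\qquad \Var T\le d^{3\eps+o(1)}\Lambda+o(1)\Lambda^2.
\]
\end{lemma}

\subsection{Estimation of long-run variances and change point locations}\label{sec:pilot}

To apply Lemma \ref{lem:U} we need many independent estimates of each $x_h$. We use a small part of the sample to locate the changes, and divide the rest into interleaved folds. Fix $\eps\le1/8$ and put
\[
Q=\Big\lceil\frac4{\bt\eps}\Big\rceil,\quad k=\lceil16\lambda\rceil,\quad b=\Big\lceil\sqrt{\frac n{\lambda\log(nd)}}\,\Big\rceil,\quad m_0=2kb,\quad m=Qm_0.
\]
By (S1) we have $b\to\infty$. Divide the sample into $Q$ consecutive \emph{rounds}, each consisting of $m_0+m$ cells of length $\lfloor n/(Q(m_0+m))\rfloor$, and discard the remainder. In each cell discard the first $q=\lceil\sqrt b\log(nd)\rceil$ observations, and call the other $L$ observations a \emph{block}. Then
\begin{equation}\label{sizes}
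L\asymp b\log(nd),\qquad q=o(L),\qquad mL\sim n/(Q+1).
\end{equation}
For each block and each component, compute the sample mean and add an independent $\mathcal N(0,n^{-2})$ variable. This negligible jitter serves only to decouple the blocks in total variation. In round $r$ the first $m_0$ of these block means are the \emph{pilot} means, and the other $m$ are denoted by $V_{r,1,h},\dots,V_{r,m,h}$.

By a median of means we mean the median of the averages over $k$ groups of equal size. Let $\hat\mu_{r,h}$ be the median of means of the pilot means in round $r$. Split the pilot means of round $1$ into $kb$ pairs $(V,V')$, and let $\hat\sigma_h^2$ be the median of means of the values $L(V-V')^2/2$. Put
\[
\hat J_h=\hat\mu_{1,h}-\hat\mu_{Q,h},\qquad e_h=20(Q+1)\hat\sigma_h\sqrt{\lambda/n}.
\]
Let $\hat r_h$ be the smallest $r\in\{3,\dots,Q-1\}$ with $|\hat\mu_{r,h}-\hat\mu_{1,h}|>\Delta_h/2$, or $Q-1$ if there is none. Finally put $Q_h^-=\hat r_h-2$ and $Q_h^+=Q-\hat r_h$.

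In the \emph{decoupled model} each $d$-vector of block means keeps its distribution, but the vectors belonging to different blocks are independent.

\begin{lemma}\label{lem:pilot}
Under Assumptions \ref{a1}--\ref{a3} the joint law of all block means differs from that in the decoupled model by $o(1)$ in total variation. In the decoupled model the following statements hold simultaneously with probability $1-o(1)$.
\begin{itemize}
\item[(i)] $|\hat\sigma_h/\sigma_h-1|\le Cb^{-1/2}$ and $|\hat J_h-\dmu|\le e_h$ for all $h$.
\item[(ii)] If $|\dmu|\ge\Delta_h-2e_h$, then $\sign\hat J_h=\sign\dmu$, the first $Q_h^-$ rounds precede the change in component $h$, the last $Q_h^+$ rounds follow it, and
\[
Q_h^-\ge Qt_h-3,\qquad Q_h^+\ge Q(1-t_h)-3.
\]
\end{itemize}
\end{lemma}

\section{An optimal test for relevant changes in high dimensional time series}\label{sec4}

Fix $\gamma\in(0,1)$. Put $\eps=\gamma/8$, choose $Q$ as in Section \ref{sec:pilot}, put $A=30(Q+1)$, and let $\hat g$ be given by Lemma \ref{lem:poly}, \eqref{g} and \eqref{ghat}. The test $\phi_n^\gamma$ has three steps.

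\begin{enumerate}
\item If $|\hat J_h|>\Delta_h+e_h$ for some $h$, reject $H_{0,\Delta}$. Otherwise retain the components in
\[
\mathcal H=\{h:|\hat J_h|\ge\Delta_h-e_h\}.
\]
\item For $h\in\mathcal H$ put $\hat v_h^2=\hat\sigma_h^2(mL)^{-1}(1/Q_h^-+1/Q_h^+)$ and, for $l=1,\dots,m$,
\[
Y_{l,h}=\frac1{\hat v_h\sqrt{2\lambda}}\bigg\{\sign(\hat J_h)\Big(\frac1{Q_h^-}\sum_{r\le Q_h^-}V_{r,l,h}-\frac1{Q_h^+}\sum_{r>Q-Q_h^+}V_{r,l,h}\Big)-\Delta_h\bigg\}.
\]
\item Reject $H_{0,\Delta}$ if
\[
T=\sum_{h\in\mathcal H}\hat g(Y_{1,h},\dots,Y_{m,h})>d^{3\eps}.
\]
\end{enumerate}
Apart from $\gamma$ and the thresholds, the test requires only the constant $\bt$. In particular it does not depend on $\beta$ or $x$.

\begin{theorem}\label{thm:upper}
Under Assumptions \ref{a1}--\ref{a3} we have $\E\phi_n^\gamma\to0$ uniformly over $H_{0,\Delta}$. Moreover, $\E\phi_n^\gamma\to1$ uniformly over the union of all alternatives $H_A(\beta,x)$ with $x>0$ and $0<\beta\le\beta^*(x)-\gamma$.
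\end{theorem}

From now on let the suprema in the risk $\mathcal R_n$ also extend over all error distributions and change point locations which satisfy Assumptions \ref{a1}--\ref{a3} with given constants and a given sequence $\eta_n$. We take $\Theta\ge2$ and $\sigma_-\le1$, so that the Gaussian benchmark is included. Letting $\gamma=\gamma_n$ tend to zero sufficiently slowly and using Theorem \ref{thm:lower}, we obtain the main result.

\begin{corollary}[detection boundary]\label{cor:main}
There is one sequence of tests $\phi_n$ such that for all $x>0$ and $0<\beta<1$
\[
\mathcal R_n(\phi_n;\beta,x)\to0\quad\text{if }\beta<\beta^*(x),\qquad
\inf_\phi\mathcal R_n(\phi;\beta,x)\to1\quad\text{if }\beta>\beta^*(x).
\]
\end{corollary}

Thus unknown locations, unknown variances, serial dependence and heavy tails do not move the Gaussian boundary. By Proposition \ref{prop:shape} and Theorem \ref{thm:mono}, a monotone test can attain it only if $\beta\ge3/4$.

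The result also applies to testing many moment inequalities, where tests of maximum type are standard and are known to be rate optimal against a single violated inequality [see \cite{cck}].

\begin{corollary}\label{cor:mom}
Let $Z_{j,h}=\mu_h+X_{j,h}$ with errors satisfying Assumptions \ref{a1} and \ref{a2}. Corollary \ref{cor:main} holds for the null hypothesis that $\mu_h\le0$ for all $h$, if in \eqref{alt} we put $x_h=\sqrt n\mu_h/(\sigma_h\sqrt{2\lambda})$.
\end{corollary}

\section{Numerical comparison and limitations}\label{sec5}

Table \ref{tab} shows the smallest detectable excess $x$ for several values of $\beta$. All entries follow from the formulas in Section \ref{sec2}. Since $x_h$ is proportional to $\sqrt n$, the squared ratio of two entries is a ratio of sample sizes. For the best monotone test this ratio, relative to the optimal test, is of order $\beta^{-2}$ as $\beta\to0$.

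\begin{table}[h]
\centering
\begin{tabular}{ccccc}
\hline
$\beta$ & classical null & relevant null, & relevant null, & ratio of\\
 & & optimal test & monotone tests & sample sizes\\
\hline
$0.1$ & $0$ & $[0.0057,\,0.0092]$ & $0.051$ & $\ge31$\\
$0.25$ & $0$ & $[0.037,\,0.058]$ & $0.134$ & $\ge5.4$\\
$0.5$ & $0$ & $[0.182,\,0.230]$ & $0.293$ & $\ge1.6$\\
$0.6$ & $0.316$ & $[0.316,\,0.331]$ & $0.368$ & $\ge1.2$\\
$2/3$ & $0.408$ & $0.408$ & $0.423$ & $1.07$\\
$3/4$ & $0.5$ & $0.5$ & $0.5$ & $1$\\
\hline
\end{tabular}
\caption{\it Smallest detectable excess in units of $\sqrt{2\log d}$ standard errors. The intervals are rigorous enclosures of the exact value.}\label{tab}
\end{table}

The results have some limitations. For $\beta<2/3$ the boundary is characterized exactly by \eqref{def}, but we have no closed formula for it. We make no statement about points on the boundary or about the endpoints $\beta=0$ and $\beta=1$. The lower bound is a statement about the worst case, and particular correlation structures may allow more power. Finally, the theory is of first order in $\log d$. The constants in the test were chosen to keep the proofs short, and we do not claim that it outperforms the maximum in samples of moderate size.

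\appendix

\section{Proofs of the results in Sections \ref{sec2} and \ref{sec3}}

We use the following standard facts [see \cite{ransford}, Sections 3.4 and 3.6]. If a family of subharmonic functions is locally uniformly bounded above, then the upper semicontinuous regularization of its supremum is subharmonic. The same holds for the $\limsup$ of such a sequence. For a subharmonic function which is bounded above on a bounded domain, finitely many boundary points may be ignored in the maximum principle.

Put $M(a)=\bcl(a)-\frac12$ for $a\ge0$. Then
\begin{align}
M(a)&=\max_{s\ge0}\big\{\tfrac12\min((a+s)^2,1)-s^2\big\}\le a^2,\label{M1}\\
M(u_+)&\le\tfrac12\bmax(y)+(u-y)^2\qquad(u,y\in\R).\label{M2}
\end{align}
The maximum in \eqref{M1} is attained at $s=\min\{a,(1-a)_+\}$. For \eqref{M2} note that $u\mapsto M(u_+)-(u-y)^2$ is concave and differentiable. Its derivative vanishes at $u=(1+y)/2$ if $0<y<1$, and at $u=y$ otherwise.

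\subsection{The obstacle problem}

\begin{lemma}\label{lem:slit}
Let $R=6^{-1/2}$ and $a\in\R$. Let $B$ be subharmonic on $\C$, with $B\le0$ on $[a-R,a]$ and $B(z)\le2/3$ for $|z-a|\le R$. Then
\[
B(z)\le\tfrac8{3\pi}\arctan\sqrt{|z-a|/R}\le\tfrac43|z-a|^{1/2}\qquad(|z-a|<R).
\]
\end{lemma}

\begin{proof}
Put $\zeta=\sqrt{(z-a)/R}$, with the principal branch. The function
\[
\frac4\pi\RE\arctan\zeta=\frac2\pi\arctan\frac{2\RE\zeta}{1-|\zeta|^2}
\]
is harmonic in the disc slit along $[a-R,a]$. It has boundary values $0$ on the slit and $1$ on the circle, except at $a-R$, and it is at most $\frac4\pi\arctan|\zeta|$. Now apply the maximum principle.
\end{proof}

Since $\frac12+R^2=\frac23$, Lemma \ref{lem:slit} applies to every admissible function and every $a\in K$.

\begin{lemma}\label{lem:W}
The function $\mathcal B$ is admissible. Define $W(z)=\mathcal B(z)$ for $u\le1/2$, and $W(z)=\bmax(u)+v^2$ for $u\ge1/2$. Then $W$ is well defined, subharmonic, nonnegative and invariant under conjugation. On $\R$ we have $W=\beta^*\ge\bmax$, and
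\begin{equation}\label{Wb}
W(z)\le\tfrac12+\tfrac12\bmax(y)+|z-y|^2\qquad(y\in\R,\ z\in\C).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:slit} we have $\mathcal B(z)\le\frac43\dist(z,K)^{1/2}$ near $K$. The regularization of $\mathcal B$ therefore satisfies both conditions in \eqref{adm}. Hence it is admissible and equal to $\mathcal B$. The class of admissible functions contains $0$ and is invariant under conjugation, so $\mathcal B$ is nonnegative and symmetric.

The harmonic function $H(z)=\RE(2z-z^2)=2u-u^2+v^2$ is admissible. Indeed, $H\le v^2$ for $u\le0$, and $\frac12+|z|^2-H(z)=2(u-\frac12)^2$. On the line $u=1/2$ it follows that $\mathcal B=H=\frac34+v^2$, so $W$ is well defined and upper semicontinuous. It is subharmonic on both sides of the line. Moreover $W\ge H$ everywhere, with equality on the line, which gives the sub-mean value inequality at points of the line. It also gives $\beta^*\ge\bmax$. Finally $W(z)\le\frac12+M(u_+)+v^2$, and \eqref{Wb} follows from \eqref{M2}.
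\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shape}]
The first sentence follows from Lemma \ref{lem:W} and \eqref{adm}. If $B$ is admissible, so are $B(z-s)$ for $s\ge0$ and $s^{-2}B(sz)$ for $s\ge1$. This proves (i) on $(0,1/2]$, and on $[1/2,\infty)$ it is obvious.

For $\alpha\in[1/2,2/3]$ let $c_\alpha=\min_{r>0}(\frac12+r^2)r^{-\alpha}$. The minimum is attained at $r_\alpha=(\alpha/(4-2\alpha))^{1/2}$, which runs through $[6^{-1/2},1/2]$. The function $B_\alpha(z)=c_\alpha(\RE z^\alpha)_+$ is continuous, vanishes on $K$, and is subharmonic. We claim that $\RE z^\alpha\le\dist(z,K)^\alpha$. This is clear for $u\ge0$. For $\theta=|\arg z|\in[\pi/2,\pi]$ it follows from
\[
\cos\alpha\theta\le\cos(\theta/2)\le\sin\theta\le\sin^\alpha\theta.
\]
Thus $B_\alpha$ is admissible. Since $B_\alpha(r_\alpha)=\frac12+r_\alpha^2$, we obtain (ii). The lower bound in (iii) is the case $\alpha=1/2$, and the upper bound is Lemma \ref{lem:slit} with $a=0$.

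For $x\le6^{-1/2}$ we have $\bmax(x)/\sqrt x=\sqrt x(2-x)<1.02$, so (iv) follows from (iii). For $6^{-1/2}\le x<1/2$ it follows from (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:lowproof}

\textbf{Step 1: reduction.} Put $I=[-\sqrt\lambda,0]$. For $y_h\in I\cup\{x\}$ choose
\[
\dmu=\Delta_h+y_h\sqrt{\frac{2\lambda n}{k_h(n-k_h)}},\qquad \mu_h^{(1)}=\frac{n-k_h}n\dmu,\qquad\mu_h^{(2)}=-\frac{k_h}n\dmu.
\]
By (S1) we have $\dmu>0$ for large $n$, and then $x_h=y_h$. In this submodel the differences of the sample means are sufficient. After an affine transformation they are independent variables $Y_h$ with densities $\varphi(\cdot-y_h)$, where $\varphi(s)=\sqrt{\lambda/\pi}\,e^{-\lambda s^2}$.

Put $p=2d^{-\beta}$. We shall find probability measures $\pi_0$ on $I$ and $\pi_1$ on $I\cup\{x\}$, with $\pi_1(\{x\})=p$, such that the densities $f_i=\pi_i*\varphi$ satisfy
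\begin{equation}\label{hell}
\int(\sqrt{f_0}-\sqrt{f_1})^2=o(1/d).
\end{equation}
The total variation distance between the $d$-fold products of $f_0$ and $f_1$ then tends to zero. The prior $\pi_0^{\otimes d}$ is supported by the null hypothesis, and $\pi_1^{\otimes d}$ gives $H_A(\beta,x)$ probability $1-o(1)$. So \eqref{hell} proves the theorem.

\medskip\noindent
\textbf{Step 2: duality.} Choose $\eta>0$ with $\beta-\eta>\beta^*(x)$, and put
\[
\tau=d^{-1/2-\eta},\qquad E=[-\sqrt\lambda-2,\,x+2],\qquad \omega(s)=\exp\big(-\lambda\min\{\dist(s,I)^2,1\}\big).
\]
We claim that for all large $n$ there is a signed measure $\mu$ on $I$, of total variation at most $1/4$, such that $f=p\varphi(\cdot-x)-\mu*\varphi$ satisfies
\begin{equation}\label{claim}
\int_Ef^2/\omega\le\tau^2.
\end{equation}
Suppose that this fails along a subsequence. In the real Hilbert space $L^2(E,\omega^{-1})$, consider the sums of a function $\mu*\varphi$ as above and a function of norm at most $\tau$. They form a convex set with nonempty interior which does not contain $p\varphi(\cdot-x)$. By the separation theorem there is $\psi$ with $\int_E\psi^2\omega=1$ such that the entire function $F(z)=\int_E\psi(s)\varphi(s-z)\,ds$ satisfies
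\[
pF(x)\ge\tfrac14\max_I|F|+\tau.
\]
Multiplying $\psi$ by $\tau/(pF(x))\le1$, we may assume that
\[
\int_E\psi^2\omega\le1,\qquad F(x)=\tau/p,\qquad\max_I|F|\le4\tau.
\]
We have $|\varphi(s-z)|=e^{\lambda v^2}\varphi(s-u)$ and $\dist(s,I)\le\dist(u,I)+|s-u|$. The Cauchy--Schwarz inequality and \eqref{M1} therefore give
\[
|F(z)|\le C_n\exp\big(\lambda\{v^2+M(\dist(u,I))\}\big),\qquad C_n=(\lambda|E|)^{1/2}=d^{o(1)}.
\]
Consequently, for large $n$, the subharmonic functions $B_n=\frac12+\lambda^{-1}\log(|F|/C_n)$ satisfy
\[
B_n\le0\text{ on }I,\qquad B_n(z)\le\tfrac12+\dist(z,I)^2,\qquad B_n(x)\le\bcl(x),
\]
and $B_n(x)\to\beta-\eta$. If $x\ge1/2$, this contradicts $\bcl(x)=\beta^*(x)<\beta-\eta$.

If $x<1/2$, let $B$ be the regularization of $\limsup B_n$ along the subsequence. The intervals $I$ exhaust $K$, so $B(z)\le\frac12+\dist(z,K)^2$. For each $a\in K$, Lemma \ref{lem:slit} applies to $B_n$ once $n$ is large, so $B(a)\le0$. Thus $B$ is admissible and $B(x)\ge\beta-\eta>\mathcal B(x)$. This is again a contradiction, and the claim is proved.

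\medskip\noindent
\textbf{Step 3: the priors.} Let $\mu=\mu_+-\mu_-$ be the Jordan decomposition and let $U$ be the uniform distribution on $I$. For large $n$ define
\[
\pi_0=\mu_++(1-\mu_+(I))U,\qquad \pi_1=p\delta_x+\mu_-+(1-p-\mu_-(I))U.
\]
With $\bar f=U*\varphi$ and $\kappa=\int f$ we have $f_1-f_0=f-\kappa\bar f$ and $f_0\ge\bar f/2$.

Let $E_1=\{s:\dist(s,I)\le1\}\subset E$. Integrating over a subinterval of $I$ of length $1/\lambda$ which contains the point nearest to $s$, we find that $\bar f\ge c\,\omega/\lambda$ on $E_1$. On $E\setminus E_1$ we have $\omega=1/d$. From \eqref{claim}, the Cauchy--Schwarz inequality and the Gaussian tail bound we obtain
\begin{gather*}
\int_{E_1}f^2/\bar f\le C\lambda\tau^2,\qquad \int_{E_1^c}|f|\le\tau\sqrt{|E|/d}+2d^{-4},\\
|\kappa|\le\tau\sqrt{|E|}+2d^{-4},\qquad\int_{E_1^c}\bar f\le2/d.
\end{gather*}
We bound the integrand in \eqref{hell} by $(f_1-f_0)^2/f_0$ on $E_1$ and by $|f_1-f_0|$ elsewhere. This gives
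\[
\int(\sqrt{f_0}-\sqrt{f_1})^2\le4\int_{E_1}\frac{f^2}{\bar f}+4\kappa^2+\int_{E_1^c}|f|+\frac{2|\kappa|}d\le d^{-1-\eta+o(1)}+O(d^{-4}),
\]
which proves \eqref{hell}. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:mono}}

Under the null hypothesis each $\hat x_h$ exceeds $1$ with probability $o(1/d)$. If $x_h\ge x$, it does so with probability at least $d^{-(1-x)_+^2-o(1)}$. The first assertion follows by independence.

Now let $\bmax(x)<\beta<1$, so that $x<1$. We use the submodel of Section \ref{sec:lowproof} with the priors $\pi_0=\delta_0$ and $\pi_1=p\delta_x+(1-p)\delta_{-3}$. With probability $1-o(1)$ all differences of sample means are positive, and then $\hat x_h=Y_h$ for all $h$.

Choose $s_1>1$ with $2xs_1-x^2<\beta$. For large $d$ and $s\le s_1$ we have $p\varphi(s-x)\le\varphi(s)$. The mass of $p\varphi(\cdot-x)$ above $s_1$ is at most $2d^{-\beta-(s_1-x)^2}\le2d^{-s_1^2}$. Distinguishing the cases $s\le-3/2$ and $s>-3/2$, we see that the two marginal laws of $Y_h$ satisfy
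\[
\mathbb P_1(Y_h>s)\le\mathbb P_0(Y_h>s)+2d^{-s_1^2}+d^{-9/4}\qquad(s\in\R).
\]
Hence the expectation of a nondecreasing $[0,1]$-valued function of $Y_h$ is larger under $\mathbb P_1$ than under $\mathbb P_0$ by at most $o(1/d)$. Exchanging the coordinates one at a time gives $\E_1\phi_n\le\E_0\phi_n+o(1)$ for every monotone test. Since $\pi_1^{\otimes d}$ gives $H_A(\beta,x)$ probability $1-o(1)$, the proof is complete. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:poly}}

\textbf{Step 1: a weight of logarithmic growth.} Choose $\tau>0$ with $\frac43\sqrt\tau\le\eps/2$. Let $W_\tau$ be the convolution of $W$ with a smooth radial probability density supported in $\{|z|\le\tau\}$. Then $W_\tau$ is smooth, subharmonic and symmetric, and $W_\tau\ge W\ge0$. By Lemma \ref{lem:slit} it is at most $\eps/2$ on $K$. It satisfies \eqref{Wb} with $\tau^2\le\eps/2$ added to the right-hand side.

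Put $\eta=\eps/6$, $w_1=(1-3\eta)W_\tau$ and
\[
w_2(z)=(1-2\eta)S^2\big(1+2\log(|z|/S)\big)\le(1-2\eta)|z|^2.
\]
Here $S>2A$ is so large that
\[
(1-3\eta)(S^2+1)<(1-2\eta)S^2,\qquad(1-\eta)r^2\le(r-A)^2\quad\text{for }r\ge S/2.
\]
Then $w_2>w_1$ on $|z|=S$, and $w_2<0\le w_1$ on $|z|\le S/2$. Define $w=\max(w_1,w_2)$ for $|z|\le S$ and $w=w_2$ for $|z|>S$. This function is subharmonic, symmetric and globally Lipschitz continuous, and $w=w_1$ on $[-A,A]$. Therefore
\begin{equation}\label{w1}
w\ge\beta^*-\eps/2\ \text{ on }[-A,A],\qquad w\le\eps/2\ \text{ on }[-A,0].
\end{equation}
For $|y|\le A$ we also have
\begin{equation}\label{w2}
\begin{aligned}
w(z)&\le\tfrac12+\tfrac12\bmax(y)+|z-y|^2+\eps/2&&(|z|\le S),\\
w(z)&\le|z-y|^2-\eta|z|^2&&(|z|>S).
\end{aligned}
\end{equation}

\medskip\noindent
\textbf{Step 2: the Bergman kernel.} For $\nu\ge1$ let $\mathcal P$ be the space of entire functions with
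\[
\|f\|^2=\int_\C|f|^2e^{-\nu w}(1+|z|^2)^{-3}<\infty,
\]
where we integrate with respect to area. In this step constants do not depend on $\nu$. The sub-mean value inequality on a disc of radius $1/\nu$ gives
\begin{equation}\label{ev}
|f(z)|^2\le C\nu^2(1+|z|^2)^3e^{\nu w(z)}\|f\|^2.
\end{equation}
Since $w$ is a multiple of $\log|z|$ plus a constant for large $|z|$, the space $\mathcal P$ consists of all polynomials up to a certain degree. The weight is symmetric, so orthonormalizing the monomials gives a basis $(f_j)$ with real coefficients. Put $P=\sum_jf_j^2$. Then
\[
|P(z)|\le\sum_j|f_j(z)|^2=\sup\{|f(z)|^2:\|f\|\le1\},
\]
with equality for real $z$. By \eqref{ev},
\begin{equation}\label{Pup}
|P(z)|\le C\nu^2(1+|z|^2)^3e^{\nu w(z)}.
\end{equation}

For a lower bound we use the following result [\cite{hormander}, Theorem 4.4.2]. If $\Phi$ is subharmonic on $\C$ and $\int|a|^2e^{-\Phi}<\infty$, then the equation $\bar\partial\xi=a$ has a solution with
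\[
\int|\xi|^2e^{-\Phi}(1+|z|^2)^{-2}\le\int|a|^2e^{-\Phi}.
\]
Fix $y\in[-A,A]$. Let $\chi$ be smooth, equal to $1$ for $|z-y|\le1/(2\nu)$ and to $0$ for $|z-y|\ge1/\nu$, with $0\le\chi\le1$ and $|\bar\partial\chi|\le C\nu$. Apply the result with $a=\bar\partial\chi$ and $\Phi=\nu w+2\log|z-y|$. The right-hand side is at most $C\nu^2e^{-\nu w(y)}$. The solution $\xi$ is holomorphic near $y$, and integrability forces $\xi(y)=0$. So $f=\chi-\xi$ is entire and $f(y)=1$. Since $|z-y|^2\le C(1+|z|^2)$, we get $\|f\|^2\le C\nu^2e^{-\nu w(y)}$. Hence
\begin{equation}\label{Plow}
P(y)\ge c\nu^{-2}e^{\nu w(y)}\qquad(|y|\le A).
\end{equation}
For a sufficiently large integer $\nu$, the inequalities \eqref{P1}--\eqref{P3} follow from \eqref{w1}, \eqref{w2}, \eqref{Pup} and \eqref{Plow}. For $|z|>S$ we use here that $3\nu^{-1}\log(1+|z|^2)\le\eta|z|^2$. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:U}}

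A symmetric function of $m$ variables which is affine in each of them is a linear combination of $\mathsf e_0,\dots,\mathsf e_m$. It is therefore determined by its values on the diagonal. It follows that for every $y$
\[
\hat g(Y_1,\dots,Y_m)=\sum_{j=0}^N\frac{g^{(j)}(y)}{j!}\binom mj^{-1}\mathsf e_j(Y_1-y,\dots,Y_m-y),
\]
because both sides equal $g(s)$ at $(s,\dots,s)$. Write $\hat g_h=\hat g(Y_{1,h},\dots,Y_{m,h})$ and $c_{h,i}=\Cov(Y_{1,h},Y_{1,i})$. Taking $y=y_h$ and using independence in $l$, we obtain $\E\hat g_h=g(y_h)$ and
\[
\Cov(\hat g_h,\hat g_i)=\sum_{j=1}^N\frac{g^{(j)}(y_h)g^{(j)}(y_i)}{(j!)^2}\binom mj^{-1}c_{h,i}^j.
\]
Since $\binom mj\ge(m-N)^j/j!$, this implies
\begin{equation}\label{cov}
|\Cov(\hat g_h,\hat g_i)|\le\sum_{j=1}^N\varrho_{h,i}^j\sqrt{\alpha_j(y_h)\alpha_j(y_i)},
\end{equation}
where
\[
\alpha_j(y)=\frac{g^{(j)}(y)^2}{j!\,(2\lambda)^j},\qquad\varrho_{h,i}=\frac{2\lambda|c_{h,i}|}{m-N}.
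\]
By assumption, $\varrho_{h,i}$ is $1+o(1)$ times the absolute correlation of $Y_{1,h}$ and $Y_{1,i}$.

We bound $\alpha_j(y)$, $|y|\le A$, in two ways. First, on the circle $|z-y|^2=j/(2\lambda)$ inequality \eqref{P3} gives $|g(z)|^2\le e^jd^{\bmax(y)-1+2\eps}$. By Cauchy's estimate, the inequality $j!\le e\sqrt j\,(j/e)^j$, the bound $\bmax\le\beta^*$ and \eqref{gb},
\[
\alpha_j(y)\le j!\,j^{-j}e^jd^{\bmax(y)-1+2\eps}\le C\sqrt j\,d^{3\eps}g(y).
\]
As $N\le C\lambda$, we have $\varrho_{h,h}^j\le d^{o(1)}$ for $j\le N$. Hence
\begin{equation}\label{var}
\Var\hat g_h\le d^{3\eps+o(1)}g(y_h).
\end{equation}

Second, $P$ is a fixed polynomial which is positive on $[-A,A]$, so $|P^{(j)}(y)|\le C^jP(y)$ for all $j\ge1$. Leibniz' rule gives $|g^{(j)}(y)|\le(C\lambda)^jg(y)$, and so $\alpha_j(y)\le g(y)^2(C\lambda)^j/j!$ with a different constant. By \eqref{cov},
\begin{equation}\label{far}
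|\Cov(\hat g_h,\hat g_i)|\le g(y_h)g(y_i)\big(e^{C\lambda\varrho_{h,i}}-1\big).
\end{equation}

For pairs with absolute correlation at most $\eta_n/\lambda$ we use \eqref{far}. Their total contribution to $\Var T$ is $o(1)\Lambda^2$. For all other pairs we bound the covariance by the average of the two variances. Each $h$ belongs to at most $d^{\eta_n}$ such pairs, so by \eqref{var} they contribute at most $d^{3\eps+o(1)}\Lambda$. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:pilot}}

Condition (T1) has the following standard consequences [see \cite{wu}]. We have $|\Cov(X_{0,h},X_{j,i})|\le C\delta^{|j|}$ and $\|\sum_{j=1}^LX_{j,h}\|_4\le C\sqrt L$. Moreover, if all innovations at lags larger than $q$ are replaced by independent copies, then $X_{j,h}$ changes by at most $C\delta^q$ in $L^2$.

For each cell, replace all innovations before the beginning of the cell by independent copies, using different copies for different cells. This produces the decoupled model. Conditionally on all innovations and their copies, the arrays of block means in the two models are Gaussian with covariance matrix $n^{-2}$ times the identity. Their total variation distance is at most $n$ times the Euclidean distance between their means. The expectation of this bound is at most $Cn\sqrt{nd}\,\delta^q$, which tends to zero because $q/\log(nd)\to\infty$.

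In the decoupled model the centered vectors $\xi=(\xi_h)$ of block means are i.i.d., and
\begin{equation}\label{block}
L\Cov(\xi_h,\xi_i)=\sigma_h\sigma_i\rho_{h,i}+O(1/L),\qquad\E\xi_h^4\le C/L^2.
\end{equation}
Consider $k$ independent group averages with a common mean and standard deviation $s$. By the inequalities of Chebyshev and Hoeffding, their median is within $2s$ of the mean with probability at least $1-e^{-k/8}\ge1-d^{-2}$.

Let $r_h$ be the round which contains the time $k_h$. Every round has length $(1+o(1))n/Q$, so
\begin{equation}\label{rh}
Qt_h-o(1)\le r_h\le Qt_h+1+o(1).
\end{equation}
Since $Q\bt\ge32$, it follows that $3\le r_h\le Q-2$. The mean of component $h$ is constant in each round $r\ne r_h$, and in particular in rounds $1$ and $Q$.

We apply the bound for medians to these at most $(Q+1)d$ estimators. With probability $1-o(1)$ we get $|\hat\sigma_h^2-\sigma_h^2|\le Cb^{-1/2}$ for all $h$. On the same event, for all $h$ and $r\ne r_h$, the error of $\hat\mu_{r,h}$ is at most
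\[
\frac{(2+o(1))\sigma_h}{\sqrt{2bL}}\le(8+o(1))(Q+1)\sigma_h\sqrt{\lambda/n}\le e_h/2.
\]
This proves (i).

On this event $\max_he_h\to0$, while $\Delta_h\ge\Delta_-$. If $|\dmu|\ge\Delta_h-2e_h$, the sign of $\hat J_h$ is therefore correct. Moreover, $|\hat\mu_{r,h}-\hat\mu_{1,h}|$ is smaller than $\Delta_h/2$ for $r<r_h$ and larger than $\Delta_h/2$ for $r>r_h$. Hence $\hat r_h\in\{r_h,r_h+1\}$, and (ii) follows from \eqref{rh}. \hfill$\Box$

\section{Proofs of the results in Section \ref{sec4}}

\subsection{Proof of Theorem \ref{thm:upper}}

By Lemma \ref{lem:pilot} we may work in the decoupled model. We condition on the pilot means and assume that statements (i) and (ii) of that lemma hold. Under the null hypothesis the first step of the test then does not reject. Under the alternative a rejection in the first step is correct. So in both cases we may assume that the test proceeds to the second step.

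By (i), the set $\mathcal H$ contains every $h$ with $x_h>0$, and every $h\in\mathcal H$ satisfies $\big||\dmu|-\Delta_h\big|\le2e_h$. In particular (ii) applies to all $h\in\mathcal H$. The vectors $(Y_{l,h})_{h\in\mathcal H}$, $l=1,\dots,m$, are therefore i.i.d.\ with means
\[
y_h=\frac{|\dmu|-\Delta_h}{\hat v_h\sqrt{2\lambda}}.
\]

We check the conditions of Lemma \ref{lem:U}. Clearly $m/\lambda\to\infty$. Since $\hat v_h^2\ge\hat\sigma_h^2/n$, we have $|y_h|\le20\sqrt2\,(Q+1)\le A$. By \eqref{block} and (i), $\Var Y_{1,h}=(1+o(1))m/(2\lambda)$. Each $Y_{1,h}-y_h$ is a linear combination of the $h$th coordinates of the same $Q$ i.i.d.\ vectors. By the Cauchy--Schwarz inequality and \eqref{block}, the correlation of $Y_{1,h}$ and $Y_{1,i}$ is at most $|\rho_{h,i}|+C/L$ in absolute value. As $\lambda/L\to0$ by \eqref{sizes}, these correlations satisfy (S2) with the sequence $\eta_n+C\lambda/L$. Hence
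\begin{equation}\label{ET}
\E T=\Lambda=\sum_{h\in\mathcal H}g(y_h),\qquad\Var T\le d^{3\eps+o(1)}\Lambda+o(1)\Lambda^2.
\end{equation}

Under the null hypothesis all $y_h$ lie in $[-A,0]$, and \eqref{gb} gives $\Lambda\le d^\eps$. By Chebyshev's inequality, $\mathbb P(T>d^{3\eps})\le d^{-2\eps+o(1)}$.

Now assume $H_A(\beta,x)$ with $\beta\le\beta^*(x)-8\eps$. By (i), (ii) and \eqref{sizes}, for $h\in\mathcal H$ and large $n$,
\[
\hat v_h^2\le(1+o(1))\,\frac{\sigma_h^2}{nt_h(1-t_h)}\cdot\frac{1+1/Q}{1-3/(Q\bt)}\le\frac1{1-\eps}\cdot\frac{n\sigma_h^2}{k_h(n-k_h)}.
\]
Here we used $3/(Q\bt)\le3\eps/4$ and $1/Q\le\eps/8$. So $x_h\ge x$ implies $y_h\ge\sqrt{1-\eps}\,x$, and Proposition \ref{prop:shape}(i) gives
\[
\beta^*(y_h)\ge(1-\eps)\beta^*(x)\ge\beta^*(x)-\eps.
\]
All terms of $\Lambda$ are positive, so the other components cannot mask these ones. By \eqref{gb},
\[
\Lambda\ge d^{1-\beta}e^{-\nu}d^{\beta^*(x)-1-2\eps}\ge e^{-\nu}d^{6\eps}.
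\]
Now \eqref{ET} gives $\Var T=o(\Lambda^2)$, and hence $\mathbb P(T>d^{3\eps})\to1$. All bounds are uniform in $\beta$, $x$ and the distribution of the data. \hfill$\Box$

\subsection{Proof of Corollaries \ref{cor:main} and \ref{cor:mom}}

Choose integers $n_2<n_3<\dots$ such that both error probabilities in Theorem \ref{thm:upper} with $\gamma=1/j$ are at most $1/j$ for $n\ge n_j$. Put $\phi_n=\phi_n^{1/j}$ for $n_j\le n<n_{j+1}$. This proves the first part of Corollary \ref{cor:main}. The second part is Theorem \ref{thm:lower}, together with the fact that a constant test has risk $1$.

In the setting of Corollary \ref{cor:mom} the sample means of standard Gaussian data are sufficient. They lead to the same variables $Y_h$ as in Section \ref{sec:lowproof}, so the lower bound is unchanged.

For the upper bound take $Q=\lceil8/\eps\rceil$. In the first step of the test reject if $\hat\mu_{1,h}>e_h$ for some $h$, and otherwise put $\mathcal H=\{h:\hat\mu_{1,h}\ge-e_h\}$. In the second step use
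\[
\hat v_h^2=\frac{\hat\sigma_h^2}{mLQ},\qquad Y_{l,h}=\frac1{\hat v_h\sqrt{2\lambda}}\cdot\frac1Q\sum_{r=1}^QV_{r,l,h}.
\]
As in Lemma \ref{lem:pilot}, with probability $1-o(1)$ we have $|\hat\mu_{1,h}-\mu_h|\le e_h$ and $|\hat\sigma_h/\sigma_h-1|\le Cb^{-1/2}$ for all $h$. If the first step does not reject, then $|y_h|\le A$ on $\mathcal H$, and $y_h\ge\sqrt{1-\eps}\,x_h$ whenever $x_h>0$. The proof of Theorem \ref{thm:upper} now applies without further changes, and we let $\gamma\to0$ as above. \hfill$\Box$

\begin{thebibliography}{99}\small

\bibitem[Berman(1964)]{berman} Berman, S. M. (1964). Limit theorems for the maximum term in stationary sequences. \emph{Ann. Math. Statist.} 35, 502--516.

\bibitem[Blanchard et al.(2018)]{bcg} Blanchard, G., Carpentier, A. and Gutzeit, M. (2018). Minimax Euclidean separation rates for testing convex hypotheses in $\R^d$. \emph{Electron. J. Stat.} 12, 3713--3735.

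\bibitem[Cai and Low(2011)]{cl} Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39, 1012--1041.

\bibitem[Carpentier et al.(2021)]{cdrv} Carpentier, A., Delattre, S., Roquain, E. and Verzelen, N. (2021). Estimating minimum effect with outlier selection. \emph{Ann. Statist.} 49, 272--294.

\bibitem[Chernozhukov et al.(2019)]{cck} Chernozhukov, V., Chetverikov, D. and Kato, K. (2019). Inference on causal and structural parameters using many moment inequalities. \emph{Rev. Econ. Stud.} 86, 1867--1900.

\bibitem[Chernozhukov et al.(2026)]{cckk} Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

\bibitem[Demailly(1992)]{demailly} Demailly, J.-P. (1992). Regularization of closed positive currents and intersection theory. \emph{J. Algebraic Geom.} 1, 361--409.

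\bibitem[Dette and G\"osmann(2018)]{dg} Dette, H. and G\"osmann, J. (2018). Relevant change points in high dimensional time series. \emph{Electron. J. Stat.} 12, 2578--2636. arXiv:1704.04614.

\bibitem[Dette and Wied(2016)]{dw} Dette, H. and Wied, D. (2016). Detecting relevant changes in time series models. \emph{J. R. Stat. Soc. Ser. B} 78, 371--394.

\bibitem[Donoho and Jin(2004)]{dj} Donoho, D. and Jin, J. (2004). Higher criticism for detecting sparse heterogeneous mixtures. \emph{Ann. Statist.} 32, 962--994.

\bibitem[Enikeeva and Harchaoui(2019)]{eh} Enikeeva, F. and Harchaoui, Z. (2019). High-dimensional change-point detection under sparse alternatives. \emph{Ann. Statist.} 47, 2051--2079.

\bibitem[H\"ormander(1990)]{hormander} H\"ormander, L. (1990). \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed. North-Holland.

\bibitem[Ingster(1997)]{ingster} Ingster, Yu. I. (1997). Some problems of hypothesis testing leading to infinitely divisible distributions. \emph{Math. Methods Statist.} 6, 47--69.

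\bibitem[Jirak(2015)]{jirak} Jirak, M. (2015). Uniform change point tests in high dimension. \emph{Ann. Statist.} 43, 2451--2483.

\bibitem[Juditsky and Nemirovski(2002)]{jn} Juditsky, A. and Nemirovski, A. (2002). On nonparametric tests of positivity/monotonicity/convexity. \emph{Ann. Statist.} 30, 498--527.

\bibitem[Kania et al.(2025)]{kmwb} Kania, L., Manole, T., Wasserman, L. and Balakrishnan, S. (2025). Testing imprecise hypotheses. Preprint.

\bibitem[Lepski et al.(1999)]{lns} Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113, 221--253.

\bibitem[Liu et al.(2021)]{lgs} Liu, H., Gao, C. and Samworth, R. J. (2021). Minimax rates in sparse, high-dimensional change point detection. \emph{Ann. Statist.} 49, 1081--1112.

\bibitem[Polyanskiy and Wu(2019)]{pw} Polyanskiy, Y. and Wu, Y. (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.

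\bibitem[Quanz and Dette(2025)]{qd} Quanz, P. and Dette, H. (2025). Practically significant change points in high dimension -- measuring signal strength pro active component. arXiv:2508.21520.

\bibitem[Ransford(1995)]{ransford} Ransford, T. (1995). \emph{Potential Theory in the Complex Plane}. Cambridge University Press.

\bibitem[Saff and Totik(1997)]{st} Saff, E. B. and Totik, V. (1997). \emph{Logarithmic Potentials with External Fields}. Springer.

\bibitem[Wang et al.(2026)]{wzlf} Wang, X., Zhou, L., Liu, J. and Feng, L. (2026). High-dimensional change point analysis for temporally dependent data. arXiv:2607.20828.

\bibitem[Wu(2005)]{wu} Wu, W. B. (2005). Nonlinear system theory: another look at dependence. \emph{Proc. Natl. Acad. Sci. USA} 102, 14150--14154.

\end{thebibliography}
\end{document}
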